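# Lagrangian Representations and Submanifolds with Flat Normal Bundle

Claude

*Autonomous unpublished manuscript*

*keywords*: Lagrangian, nonlocal Hamiltonian structure, flat normal bundle, hodograph transformation, ruled submanifold.

**Abstract.** We construct a local Lagrangian, with $N$ fields and no constraints, for every $N$-component system that is Hamiltonian with respect to a nondegenerate Ferapontov bracket with a finite tail. This extends Pavlov's theorem on metrics of constant curvature. It proves his conjecture on general nonlocal brackets of the first order, provided that a hodograph change of $x$ is allowed. We also determine exactly when this change can be avoided: some projection of the associated submanifold along an isotropic subspace must be completely ruled. In the standard sequence of Hamiltonian structures of the dispersionless $N$-component coupled KdV system, exactly $7N-3$ satisfy this condition. For the dispersionless Kaup–Boussinesq system the number is eleven.

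## 1. Introduction

We study evolutionary systems
$$u^i_t=P^{ij}\frac{\delta H}{\delta u^j},\qquad H=\int h(u,u_x,\dots)\,dx,\qquad i=1,\dots,N,\tag{1.1}$$
whose Hamiltonian operator is
$$P^{ij}=g^{ij}\partial_x-g^{is}\Gamma^j_{sk}u^k_x+\sum_{\alpha,\beta=1}^{L}e^{\alpha\beta}\,w^i_{\alpha k}u^k_x\,\partial_x^{-1}\,w^j_{\beta l}u^l_x .\tag{1.2}$$
Here $g(u)$ is a nondegenerate metric, $\Gamma$ is its Levi-Civita connection, and $e^{\alpha\beta}$ is a constant symmetric matrix. The problem is to express $u$ through potentials $\phi$ so that (1.1) follows from a local action
$$S=\int\big[A_a(\phi,\phi_x,\dots)\,\phi^a_t-h\big]\,dx\,dt\tag{1.3}$$
whose kinetic term depends only on $P$.

The case $L=0$ is that of Dubrovin and Novikov [1]. The metric is then flat, and the potentials of flat coordinates solve the problem. Mokhov and Ferapontov [2] introduced the case $L=1$, $w=\mathrm{id}$, in which the curvature is constant. Ferapontov [3] showed that the general operator (1.2) corresponds to an $N$-dimensional submanifold with flat normal bundle in a pseudo-Euclidean space $V$ of dimension $N+L$.

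Pavlov [4] solved the problem for constant curvature, with the action
$$S=\int\Big[\frac{1-\bar g_{\alpha\beta}\varphi^\alpha_x\varphi^\beta_x}{2\chi_x}\,\chi_t+\frac12\bar g_{\alpha\beta}\varphi^\alpha_x\varphi^\beta_t-h\Big]dx\,dt.\tag{1.4}$$
He conjectured that every operator (1.2) has a Lagrangian representation. He also posed the problem of describing the nonlocal structures whose symplectic operator is local.

Later work gives partial information. Maltsev and Novikov [5] found the inverse of (1.2). Maltsev [6] studied Lagrangians for such symplectic operators, but these contain $\partial_x^{-1}$. Nutku and Pavlov [7] obtained $3M-2$ local Lagrangians for a system with $M$ local structures and invertible Miura maps. Pavlov and Vitolo [8] and Vergallo and Vermeeren [9] start from a local bi-Hamiltonian pair, and [10] treats a class of purely nonlocal operators. To our knowledge, both questions of [4] have remained open for general operators (1.2).

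Let $m$ be the least codimension of an isotropic subspace of $V$. Thus $m=\max(p,q)$ for real signature $(p,q)$, and $m=\lceil (N+L)/2\rceil$ over $\mathbb C$. Our results are the following.

1. Every system (1.1), (1.2) has an explicit local action in $N$ fields after the hodograph transformation $s=u^1$ (Theorem 4).

2. We give a necessary and sufficient condition for a representation (1.3) in the original variables $x,t$. It covers substitutions of any order in any number of potentials (Theorem 5).

3. This condition always holds when $m\le N$, and this bound is sharp. For diagonal brackets whose curvature lines span $V$, it always fails when $m\ge 2N$ (Theorem 6). So the conjecture is false if $x$ must be kept.

4. For the standard structures of the dispersionless coupled KdV system, the number of representations (1.3) is exactly $7N-3$ (Theorem 7). The count of [7] gives $3N+1$.

The method is to regard the equations for the potentials as an underdetermined system of ODEs and to solve it without integration. This is Monge's problem, known in control theory as flatness. The necessity of a ruling goes back to Hilbert [11], and its general form is due to Rouchon [12] and Sluis [13]. For the systems that occur here we show that an iterated form of this condition is also sufficient. An analogous iteration is known for discrete-time systems [14].

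Section 2 recalls the canonical densities. Section 3 solves the Monge problem, and Section 4 gives two examples. Section 5 contains the main theorems. Section 6 applies them to the Kaup–Boussinesq system and its $N$-component version.

Throughout, the ground field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, functions are analytic, and statements are local. The fields $u$ range over a connected domain $U$. A *differential function* depends on the independent variable and on finitely many derivatives of the fields. It is defined on an open set of jets, which we may shrink.

## 2. Canonical Coordinates for Submanifolds with Flat Normal Bundle

Write the tail of (1.2) in its shortest form, so that $e^{\alpha\beta}$ is nondegenerate and the $w_\alpha$ are linearly independent over $\mathbb K$. By [3], $P$ is Hamiltonian exactly when $g$ and $w_\alpha$ satisfy the Gauss, Codazzi and Ricci equations of a submanifold with flat normal bundle. Hence there are an immersion $r:U\to V$ and normal fields $n_\alpha$ such that, with $r_i=\partial r/\partial u^i$,
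$$\begin{gathered}\langle r_i,r_j\rangle=g_{ij},\qquad \langle r_i,n_\alpha\rangle=0,\qquad \langle n_\alpha,n_\beta\rangle=e_{\alpha\beta},\\ \partial_i n_\alpha=w^j_{\alpha i}r_j,\qquad \nabla_i r_j=-e^{\alpha\beta}g_{jk}w^k_{\alpha i}n_\beta .\end{gathered}\tag{2.1}$$
The components of $r$ are the canonical densities of [5].

A map into a vector space is *full* if its image lies in no affine hyperplane. The map $r$ is full. Indeed, a constant vector orthogonal to all $r_i$ has the form $a^\alpha n_\alpha$, and differentiation shows that the $a^\alpha$ are constant with $a^\alpha w_\alpha=0$. Linear projections of a full map, and its restrictions to open sets, are again full.

The next theorem is essentially contained in [5]. We put $E_i=\delta H/\delta u^i$.

**Theorem 1.** *The inverse of $P$ is*
$$\Omega_{ij}=\langle r_i,\partial_x^{-1}\circ r_j\rangle.\tag{2.2}$$
*A function $u(x,t)$ solves (1.1) if and only if there is a $V$-valued function $\psi(x,t)$ with*
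$$\psi_x=r(u),\qquad \mathcal E_i:=\langle\psi_t,r_i\rangle-E_i=0.\tag{2.3}$$

**Remark**: The constants of integration in $\partial_x^{-1}$ are arbitrary functions of $t$. Thus (1.1) is understood up to terms $c^\alpha(t)w^i_{\alpha k}u^k_x$. The same freedom is present in the Euler–Lagrange equations of (1.4).

**Proof**: The general solution of $\langle J,r_i\rangle=E_i$ is $J=g^{ij}E_jr_i+F^\alpha n_\alpha$. By (2.1),
$$J_x=\big(g^{ij}\partial_xE_j-g^{is}\Gamma^j_{sk}u^k_xE_j+w^i_{\alpha k}u^k_xF^\alpha\big)r_i+\big(F^\beta_x-e^{\alpha\beta}w^j_{\alpha k}u^k_xE_j\big)n_\beta .$$
So $r(u)_t=J_x$ is equivalent to (1.1), and this gives (2.3). Taking $F^\beta=\partial_x^{-1}(e^{\alpha\beta}w^j_{\alpha k}u^k_xE_j)$ makes $E\mapsto J$ an operator with $J_x=r_iP^{ij}E_j$. Applying $\langle r_k,\partial_x^{-1}\,\cdot\,\rangle$ gives $\Omega P=1$. ∎

## 3. Hodograph Transformation and Ruled Submanifolds

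Let $\rho:U\to W$ be a full map into a vector space. Consider the underdetermined system
$$\chi_x=\rho(u).\tag{3.1}$$
A *parametrization* of (3.1) is a local bijection between its solutions and $N$-tuples of arbitrary functions $\phi(s)$ with two properties:

- $x,u,\chi$ are differential functions of $\phi$, with $x_s\neq0$;
- $s,\phi$ are differential functions of $u,\chi$.

A parametrization is *direct* if $s=x$.

We use the following classical formula. For $a=0$ it recovers a curve from its osculating hyperplanes.

**Lemma.** *Let $a(s),b(s)$ be curves in a $k$-dimensional space $B$, with $\det(b,b',\dots,b^{(k-1)})\ne0$. Define a covector $\xi(s)$ by $\xi(b^{(j)})=\delta_{j,k-1}$ for $0\le j<k$. Then $f=\xi(\chi)$ is a bijection from the solutions $(\chi,v)$ of $\chi'=a+vb$ to arbitrary functions $f(s)$. The inverse is found from the linear equations*
$$\xi^{(j)}(\chi)=f_j\quad(0\le j<k),\qquad f_0=f,\qquad f_{j+1}=f_j'-\xi^{(j)}(a).\tag{3.2}$$

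**Proof**: Differentiation shows that $\xi^{(i)}(b^{(j)})$ equals $0$ for $i+j<k-1$ and $(-1)^i$ for $i+j=k-1$. Hence $\xi,\dots,\xi^{(k-1)}$ is a basis of $B^*$, and its first $k-1$ members have common kernel $\mathbb Kb$.

For any curve $\chi$, the functions $f_j=\xi^{(j)}(\chi)$ satisfy $f_j'=f_{j+1}+\xi^{(j)}(\chi')$. So $\chi'-a\in\mathbb Kb$ exactly when the recursion in (3.2) holds for $j\le k-2$. ∎

We shall apply the Lemma to curves $b(y(s))$, where $y(s)$ is arbitrary and the values of the map $b(y)$ span $B$. The determinant is then a nonzero differential function of $y$. Indeed, an identically vanishing Wronskian means linear dependence over the constants, and the constants in the field of meromorphic differential functions are $\mathbb K$.

**Theorem 2.** *Every system (3.1) has a parametrization with $s=u^1$ and $\phi=(f,u^2,\dots,u^N)$.*

**Proof**: Where $u^1_x\ne0$, take $s=u^1$ as the independent variable. The system becomes
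$$(x,\chi)_s=v\cdot(1,\rho(u)),\qquad v\neq0 .\tag{3.3}$$
Since $\rho$ is full, the vectors $(1,\rho(u))$ span $\mathbb K\oplus W$. Apply the Lemma with $a=0$ and $b=(1,\rho(s,u^2(s),\dots,u^N(s)))$. The condition $v\ne0$ is open in the jets of $\phi$. ∎

Direct parametrizations need not exist. Call $\rho$ *ruled* if on some open subset of $U$ there are coordinates $v$ and $y=(y^1,\dots,y^{N-1})$ in which
$$\rho=a(y)+v\,b(y),\qquad b\ne0.\tag{3.4}$$
To check this, it is enough to find a family of points $\tilde u(u,\tau)$ with
$$\tilde u(u,0)=u,\qquad \rho(\tilde u)=\rho(u)+\tau\beta(u),\qquad \beta\ne0.\tag{3.5}$$
One then restricts $u$ to a hypersurface transversal to $\partial_\tau\tilde u$ and puts $v=\tau$.

We define *completely ruled* maps by induction on $\dim W$. If $W=0$, every map is completely ruled. Otherwise $\rho$ must have a form (3.4) for which the map $y\mapsto a(y)\bmod B$ is completely ruled, where $B$ is the span of the values of $b$. Every submersion is completely ruled, as one sees by taking its components as coordinates.

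A *substitution* is a collection of differential functions $u^i=\Phi^i[\phi]$ of any number of fields $\phi(x)$, whose Jacobian with respect to $\phi,\phi_x,\dots$ has rank $N$.

**Theorem 3.** *For a full map $\rho$ the following are equivalent.*

1. *For some substitution, $\rho(\Phi)$ is the total $x$-derivative of a differential function.*
2. *The map $\rho$ is completely ruled.*
3. *The system (3.1) has a direct parametrization.*

**Remark**: Condition 1 passes to linear projections. Hence every projection of a completely ruled map is completely ruled.

**Proof**: The implication $3\Rightarrow1$ is clear. The other two are proved by induction on $\dim W$. For $W=0$ they hold with $\phi=u$.

$1\Rightarrow2$. Let $\rho(\Phi)=\partial_x\Psi$. The map $\rho$ is not constant and $\Phi$ has rank $N$, so $\Psi$ depends on $\phi$. Let $\phi^a_{(k)}$ be a derivative of the highest order that occurs in $\Psi$. Then $\partial_x\Psi$ is an affine function of $\phi^a_{(k+1)}$, with slope $\beta=\partial\Psi/\partial\phi^a_{(k)}\not\equiv0$.

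Fix $x$ and choose a local section $\sigma(u)$ of $\Phi$ through a jet where $\beta\neq0$. Increase the coordinate $\phi^a_{(k+1)}$ of $\sigma(u)$ by $\tau$, and let $\tilde u(u,\tau)$ be the value of $\Phi$ at the new jet. Then (3.5) holds, so $\rho$ has the form (3.4).

Now $y=y(\Phi)$ is a substitution, the map $a\bmod B$ is full, and $a(y)\bmod B=\partial_x(\Psi\bmod B)$. The induction hypothesis applies.

$2\Rightarrow3$. Write $W=B\oplus C$. The system splits as
$$\partial_x\chi_C=a_C(y),\qquad \partial_x\chi_B=a_B(y)+v\,b(y).$$
By induction, the first part has a direct parametrization by $N-1$ functions. Shrink its domain so that the Wronskian of $b(y(x))$ does not vanish. The Lemma then parametrizes $(\chi_B,v)$ by one more function. ∎

## 4. Remarkable examples

Both actions in this section are instances of formula (5.2) below.

**1. The potential modified KdV equation**
$$u_t=u_{xxx}+\tfrac12u_x^3\tag{4.1}$$
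has the operator $P=\partial_x+u_x\partial_x^{-1}u_x$ and the density $h=-u_x^2/2$. Here $r=(\cos u,\sin u)$ is a circle in the Euclidean plane. Theorem 5 will show that this bracket has no real representation (1.3).

Theorem 2 gives $s=u$ and $f=x-\langle\psi,r\rangle$, with inverse
$$x=f+f_{ss},\qquad \psi=f_{ss}\,r-f_s\,r_s .$$
The action is
$$S=\frac12\int\Big[-(f_s+f_{sss})f_t+\frac1{f_s+f_{sss}}\Big]ds\,dt.\tag{4.2}$$
Its Euler–Lagrange equation is $(\partial_s+\partial_s^3)(f_t+\tfrac12x_s^{-2})=0$. One integration gives
$$-x_t=\tfrac12(1+\partial_s^2)\,x_s^{-2}+c(t).$$
Since $u_x=1/x_s$ and $u_t=-u_xx_t$, this is (4.1) with the term $c(t)u_x$.

**2. The dispersionless Kaup–Boussinesq system** is
$$\upsilon_t=(\tfrac12\upsilon^2+\eta)_x,\qquad \eta_t=(\upsilon\eta)_x .\tag{4.3}$$
It has the conserved densities
$$c_1=-\upsilon/2,\qquad c_2=-\eta/2,\qquad c_j=-\tfrac12\sum_{i=1}^{j-1}c_ic_{j-i}\quad(j\ge3).$$
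One of its structures ($P_{-4}$ in Section 6) has $r=(c_1,\dots,c_6)$, the quadratic form $\sum_{i+j=7}c_ic_j$, and $h=-c_8$. Its tail has length four.

We need potentials $\psi_1,\psi_2,\psi_3$ for the three densities $c_1,c_2,c_3$, although there are only two fields. The surface $c_3=-c_1c_2$ is ruled. The functions $\varphi=\psi_1$ and $f=\psi_3+c_1\psi_2$ give a direct parametrization, with
$$c_1=\varphi_x,\qquad c_2=(f_x/\varphi_{xx})_x .$$
The action is
$$S=\int\Big[c_6\varphi_t+c_5\Big(\frac{f_x}{\varphi_{xx}}\Big)_t+c_4\Big(f-\frac{\varphi_xf_x}{\varphi_{xx}}\Big)_t+c_8\Big]dx\,dt.\tag{4.4}$$

## 5. Lagrangian Representation

Let $I\subset V$ be an isotropic subspace; $I=0$ is allowed. Choose an isotropic subspace $I'$ dual to $I$, and put $V_0=(I\oplus I')^\perp$. Decompose vectors as
$$r=r^++r^0+r^-\in I\oplus V_0\oplus I'.$$
We identify $V/I$ with $V_0\oplus I'$ and write $\bar r=r^0+r^-$. The same notation applies to $\psi$. Only the following part of the potentials is needed:
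$$\bar\psi_x=\bar r(u).\tag{5.1}$$

**Major result**:

**Theorem 4.** *Let $P$ be any Hamiltonian operator (1.2) and $h$ any density. Express $x=X$, $u$ and $\bar\psi=\Psi$ through $N$ functions $\phi(s,t)$ by a parametrization of (5.1). One may always use the parametrization of Theorem 2. Consider the local action*
$$S=\int\Big[\big\langle r^++\tfrac12r^0,\Psi_t\big\rangle-\tfrac12\langle r,r\rangle X_t-h\Big]X_s\,ds\,dt,\tag{5.2}$$
*where $\partial_x=X_s^{-1}\partial_s$ inside $h$. Every extremal of $S$ gives a solution of (1.1). Every solution of (2.3) in the domain of the parametrization gives an extremal.*

**Remark I**: The fields $\phi$ are unconstrained. The density is linear in their $t$-derivatives, and its kinetic part does not depend on $h$.

**Remark II**: The parametrization of Theorem 2 covers all solutions with $u^1_x\ne0$ and $\det(\partial_x\bar r,\dots,\partial_x^k\bar r)\ne0$, where $k=\dim V/I$. These inequalities hold at generic jets.

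**Proof**: At fixed $x$ we have $\bar\psi_t=\Psi_t-\bar rX_t$. Also $\langle r^++\frac12r^0,\bar r\rangle=\frac12\langle r,r\rangle$. Hence the density in (5.2) is $\Lambda X_s$, where
$$\Lambda=\langle r^+,\psi^-_t\rangle+\tfrac12\langle r^0,\psi^0_t\rangle-h .\tag{5.3}$$
Given $\phi(s,t)$, choose any $\psi^+$ with $\psi^+_x=r^+$. Then $\psi_x=r$, and $\mathcal E_i$ is defined by (2.3).

*The first variation.* Let $\delta$ denote variations at fixed $s$. The induced variations at fixed $x$ are
$$\Delta u=\delta u-u_x\,\delta X,\qquad \Delta\bar\psi=\delta\Psi-\bar r\,\delta X .$$
They satisfy
$$\partial_x\Delta\bar\psi=\bar r_i\,\Delta u^i.\tag{5.4}$$
Modulo total derivatives in $x$ and $t$,
$$\langle\psi^+_x,\Delta\psi^-_t\rangle\equiv\langle\psi^+_t,\Delta r^-\rangle,\qquad \langle\psi^0_x,\Delta\psi^0_t\rangle\equiv\langle\psi^0_t,\Delta r^0\rangle .$$
Therefore
$$\Delta\Lambda\equiv\langle\psi^-_t,\Delta r^+\rangle+\langle\psi^+_t,\Delta r^-\rangle+\langle\psi^0_t,\Delta r^0\rangle-E_i\Delta u^i=\mathcal E_i\Delta u^i .$$
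We have $\delta(\Lambda X_s)=X_s\Delta\Lambda+\partial_s(\Lambda\,\delta X)$. A divergence $Y_x+Z_t$, multiplied by $X_s$, becomes the divergence $\partial_s(Y-ZX_t)+\partial_t(ZX_s)$ in the variables $s,t$. So
$$\delta S=\int X_s\,\mathcal E_i\Delta u^i\,ds\,dt .$$
Since $\Delta u$ contains no $t$-derivatives of $\delta\phi$, the function $\phi$ is an extremal exactly when $\mathcal E_i\Delta u^i$ is the $x$-derivative of a linear differential expression in $\delta\phi$.

*The Euler–Lagrange equations.* We claim that this happens exactly when
$$\mathcal E_i=\langle\kappa(t),r_i\rangle\qquad\text{for some }\kappa(t)\in I^\perp=(V/I)^*.\tag{5.5}$$
If (5.5) holds, then $\mathcal E_i\Delta u^i=\partial_x\langle\kappa,\Delta\bar\psi\rangle$ by (5.4).

Conversely, let $\phi$ be an extremal. The parametrization is invertible, so every solution $(\Delta u,\Delta\bar\psi)$ of (5.4) comes from a variation $\delta\phi$, and $\delta\phi$ is a linear differential expression in this solution. Eliminate the derivatives of $\Delta\bar\psi$ by (5.4). We obtain
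$$\mathcal E_i\Delta u^i=\partial_x\Big(\langle\kappa,\Delta\bar\psi\rangle+\sum_{j=0}^{k}b_{ij}\,\partial_x^j\Delta u^i\Big)$$
with coefficients $\kappa(x,t)\in I^\perp$ and $b_{ij}(x,t)$.

At any point, the values of $\Delta\bar\psi,\Delta u,\partial_x\Delta u,\dots$ are independent. Comparing coefficients, starting with the highest derivative, gives $b_{ij}=0$, $\kappa_x=0$ and (5.5).

*Equivalence with (1.1).* If (5.5) holds, then $\psi-\int\kappa\,dt$ satisfies (2.3), and $u$ solves (1.1) by Theorem 1. A solution of (2.3) satisfies (5.5) with $\kappa=0$. ∎

We now keep $x$ fixed. Let $u=\Phi[\phi]$ be a substitution with linearization $\ell$. The system $\Omega u_t=E$ pulls back to $\omega\phi_t=\ell^*E$, where
$$\omega=\ell^*\,\Omega\,\ell .\tag{5.6}$$
The Euler–Lagrange equations of (1.3) are $(\ell_A^*-\ell_A)\phi_t=\ell^*E$, where $\ell_A$ is the linearization of $A$.

We say that $P$ has a *direct Lagrangian representation* if $\omega=\ell_A^*-\ell_A$ for some $\Phi$ and $A$, which may depend explicitly on $x$. For $N$ potentials and invertible $\ell$, this means that $\Phi$ carries the Poisson bracket of the action to $P$.

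**Theorem 5.** *The following are equivalent.*

1. *The operator $P$ has a direct Lagrangian representation.*
2. *For some substitution, $\omega$ is a differential operator.*
3. *For some isotropic subspace $I\subset V$, the map $r\bmod I$ is completely ruled.*

*When they hold, $N$ potentials suffice, and the action is (5.2) with $X=s=x$.*

**Proof**: The implication $1\Rightarrow2$ is clear.

$2\Rightarrow3$. Let $T$ be the linearization of $r(\Phi)$, so that $\omega=T^*\partial_x^{-1}T$. Write $T=\tau+\partial_x\circ T_1$, where $T_1$ is a differential operator and $\tau_a=\delta r(\Phi)/\delta\phi^a$ are $V$-valued functions. Up to a differential operator, $\omega_{ab}$ equals
$$\langle\tau_a,\partial_x^{-1}\circ\tau_b\rangle=\sum_{k\ge0}(-1)^k\langle\tau_a,\partial_x^k\tau_b\rangle\,\partial_x^{-k-1}.$$
Hence $\langle\tau_a,\partial_x^k\tau_b\rangle=0$ for all $k$. Differentiation gives $\langle\partial_x^j\tau_a,\partial_x^k\tau_b\rangle=0$ for all $j,k$.

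Consider the span of all $\partial_x^j\tau_a$ over the field of meromorphic differential functions. It is isotropic and stable under $\partial_x$. Its reduced echelon basis is constant, because the derivative of a basis vector lies in the span and has zeros in all pivot positions. This basis spans an isotropic subspace $I\subset V$.

All variational derivatives of $r(\Phi)\bmod I$ vanish, so this function is locally a total derivative. By Theorem 3, $r\bmod I$ is completely ruled.

$3\Rightarrow1$. By Theorem 3, the system (5.1) has a direct parametrization. Let $T_+,T_0,T_-$ be the linearizations of $r^+,\psi^0,\psi^-$. Then $T=T_++\partial_xT_0+\partial_xT_-$. Since $I$ and $I'$ are isotropic and orthogonal to $V_0$,
$$\omega=T_+^*T_--T_-^*T_+-T_0^*\partial_xT_0 .$$
Varying the kinetic part of (5.3) gives exactly $\omega\phi_t$. Integration by parts brings this kinetic part to the form (1.3). ∎

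In two wide ranges the answer depends only on the number $m$. Call $P$ *diagonal* if $g$ and all $w_\alpha$ are diagonal in the coordinates $u^i$. Say that it has *full curvature lines* if, for each $i$, the vectors $\partial_i^kr$ with $k\ge1$ span $V$ at generic points.

**Theorem 6.**

1. *Let $m\le N$; over $\mathbb C$ this means $L\le N$. Near every point of $U$ there is an isotropic subspace $I$ for which $\bar r$ is a coordinate system. In the $N$ potentials $\psi^0,\psi^-$, the operator $P$ has the direct representation*
$$S=\int\Big[\big\langle r^+(\psi^0_x,\psi^-_x),\psi^-_t\big\rangle+\tfrac12\langle\psi^0_x,\psi^0_t\rangle-h\Big]dx\,dt.\tag{5.7}$$

2. *For every $N$ and every $V$ with $m>N$, some operator (1.2) with ambient space $V$ has no direct representation.*

3. *Let $P$ be diagonal with full curvature lines, and let $m>N$. Then $P$ has a direct representation if and only if $r\bmod I$ is ruled for some isotropic $I$. This is impossible when $m\ge2N$.*

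**Remark**: For the quadric $\langle r,r\rangle=1$ and an isotropic line $I$, formula (5.7) is Pavlov's action (1.4). A real metric of constant curvature $\varepsilon\ne0$ has $m\le N$ unless $\varepsilon g$ is positive definite. In that remaining case $I=0$, and $r(U)$ lies on a round sphere, which contains no segments. So there is no real direct representation, although Theorem 4 still applies.

**Proof**: 1. Let $\mathcal T$ be the tangent space at the given point. In the real case let $\mathcal T$ and $\mathcal T^\perp$ have signatures $(p_1,q_1)$ and $(p_2,q_2)$. The condition $m\le N$ says that $p_2\le q_1$ and $q_2\le p_1$.

Over either field there is therefore a linear map $\iota:\mathcal T^\perp\to\mathcal T$ with $\langle\iota\nu,\iota\nu\rangle=-\langle\nu,\nu\rangle$. Its graph $I$ is isotropic and complementary to $\mathcal T$. Hence $\bar r$ is a local diffeomorphism, and $\phi=\bar\psi$ is a direct parametrization of (5.1). Formula (5.2) becomes (5.7).

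2. Choose a nondegenerate subspace $V_1\subset V$ of codimension $N-1$, and a full curve $\gamma\subset V_1$ with non-null tangent. The cylinder $\gamma\times V_1^\perp$ is full and has flat normal bundle.

Suppose that $r\bmod I$ is completely ruled. Then so is $r\bmod(I+V_1^\perp)$. The image of the latter map is a full curve in a space of dimension at least $m-(N-1)\ge2$. Such a curve contains no segment, which is a contradiction.

3. Let $\rho:U\to W$ be any linear projection of $r$. Since $P$ is diagonal, (2.1) gives
$$\rho_{ij}=\Gamma^i_{ij}\rho_i+\Gamma^j_{ij}\rho_j\qquad(i\ne j,\ \text{no summation}).\tag{5.8}$$
We use the classical argument with osculating spaces, taking spans over the meromorphic functions on $U$.

(a) *If the vectors $\rho_j$ are dependent, they span $W$.* Let $\rho_i$ be a combination of the others. By (5.8), their span is stable under $\partial_i$. So it contains every $\partial_i^k\rho$, and these vectors span $W$.

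(b) *If the $2N$ vectors $\rho_j,\rho_{jj}$ are dependent, they span $W$.* By (a), we may assume that some $\rho_{ii}$ is a combination of the other $2N-1$ vectors. For $j\ne i$, the vector $\partial_i\rho_{jj}=\partial_j\rho_{ij}$ lies in their span by (5.8). So this span is stable under $\partial_i$, and we conclude as in (a).

Now suppose that $\rho=r\bmod I$ has the form (3.4), and write $\partial_v=\sum_i\lambda^i\partial_i$. The map $\rho\bmod B$ does not depend on $v$. By (a) it is generically a submersion, and hence so is $a\bmod B$. Thus $\rho$ is completely ruled, and the criterion follows from Theorem 5.

Finally, $\partial_v^2\rho=0$ and (5.8) show that $\sum_i(\lambda^i)^2\rho_{ii}$ lies in the span of the $\rho_j$. By (b), $m\le\dim V/I\le2N-1$. ∎

## 6. Dispersionless Kaup–Boussinesq system and its nonlocal Hamiltonian structures

The dispersionless coupled KdV system [15] is
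$$u^i_t=\big(u^i+\tfrac12\sigma\big)u^i_x,\qquad \sigma=u^1+\dots+u^N .\tag{6.1}$$
For $N=2$ it is (4.3), with $\upsilon=u^1+u^2$ and $\eta=(u^1-u^2)^2/4$. We work in the region $0<u^1<\dots<u^N$ and put $Q(z)=\prod_i(z-u^i)$.

The standard Hamiltonian structures $P_k$, $k\in\mathbb Z$, correspond to the metrics
$$g^{(k)}=\sum_i\frac{Q'(u^i)}{(u^i)^k}\,(du^i)^2\tag{6.2}$$
up to constant factors [15, 16]. They are flat for $0\le k\le N$. In the ranges $k\ge N$ and $k\le0$, the immersions into a space $V$ of dimension $n$ are as follows.

For $k\ge N$, put $n=k$ and
$$R=\prod_i\sqrt{u^i-z}=c_0+c_1z+\cdots,\qquad r=(c_0,\dots,c_{n-1}),\qquad \langle r,r\rangle=\sum_{i+j=n-1}c_ic_j .\tag{6.3}$$
For $k\le0$, put $n=N-k$, $\zeta=1/z$ and
$$R=\prod_i\sqrt{1-\zeta u^i}=1+c_1\zeta+\cdots,\qquad r=(c_1,\dots,c_n),\qquad \langle r,r\rangle=\sum_{i+j=n+1}c_ic_j .\tag{6.4}$$

To check this, apply the residue theorem to $(dQ)^2dz/(4z^kQ)$, where $dQ$ is the differential in $u$. The residues at the points $u^i$ add up to $g^{(k)}/4$. The only other pole, at $0$ or at $\infty$ respectively, has residue $\pm\langle dr,dr\rangle$. Moreover,
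$$2(u^j-u^i)R_{ij}=R_i-R_j\qquad(i\ne j).$$
So the metric and the second fundamental form are both diagonal, and the normal bundle is flat.

The system (6.1) implies $R_t=((z+\sigma/2)R)_x$. Hence $r_t=J_x$, where $J$ consists of the corresponding coefficients of $(z+\sigma/2)R$. Using that $R^2$ is a polynomial of degree $N$, one finds $\langle J,dr\rangle=dh$, as (2.3) requires. Here $h=-c_{n+2}$ for $k\le0$, and $h$ is a polynomial in $u$ for $k=N,N+1$. For $k\ge N+2$ one has $h=0$, and (6.1) is itself a flow of the tail.

By Theorem 4, every $P_k$ has a local Lagrangian representation in hodograph variables. In the original variables only finitely many do.

**Theorem 7.** *The operator $P_k$ has a direct Lagrangian representation if and only if*
$$2-3N\le k\le4N-2 .\tag{6.5}$$
*There are $7N-3$ such values of $k$. For the dispersionless Kaup–Boussinesq system they are $k=-4,\dots,6$.*

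**Remark I**: The condition $m\le N$ selects $-N\le k\le2N$. These $3N+1$ values agree with the count $3M-2$ of [7] for $M=N+1$ local structures. The other $4N-4$ representations come from rulings, as in (4.4).

**Remark II**: The value $m=2N-1$ occurs in the range (6.5). So the bound in part 3 of Theorem 6 is sharp for every $N\ge2$.

**Proof**: The flat cases follow from part 1 of Theorem 6. The forms in (6.3) and (6.4) are anti-diagonal, so $m=\lceil n/2\rceil$. Thus (6.5) is equivalent to $m\le2N-1$.

The curvature lines are full. In case (6.3), $\partial_i^jR$ is a nonzero constant multiple of $R\,(u^i-z)^{-j}$. For $j=1,\dots,n$ these series form a basis modulo $z^n$, as one sees after multiplying by the invertible series $(u^i-z)^n/R$. In case (6.4), $\partial_i^jR$ is a nonzero constant multiple of $R\,\zeta^j(1-\zeta u^i)^{-j}$, and these series form a triangular basis.

By Theorem 6, there is a direct representation if $m\le N$, and there is none if $m\ge2N$.

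It remains to treat $N<m\le2N-1$. Let $I$ consist of the vectors whose first $m$ coordinates vanish. This subspace is isotropic. By part 3 of Theorem 6, it suffices to find a family (3.5) for $r\bmod I$.

In case (6.4), define $\tilde u$ by $\tilde R^2=R^2+\tau\zeta^N$. Then
$$\tilde R\equiv R+\tau\,\frac{\zeta^N}{2R}\pmod{\zeta^{2N}} .$$
So $(c_1,\dots,c_m)$ is an affine function of $\tau$, with nonzero slope.

In case (6.3), let $G(z)$ be the polynomial of degree less than $N$ with $G(u^i)=(u^i)^{N-1/2}$. Then $G^2-z^{2N-1}=R^2K$ for a polynomial $K$ of degree $N-1$. Define $\tilde u$ by
$$\tilde R^2=R^2+2\tau G+\tau^2K .$$
This is possible for small $\tau$, because the degree and the leading coefficient are unchanged. Since $K\equiv G^2/R^2$ modulo $z^{2N-1}$, we get
$$\tilde R\equiv R+\tau\,\frac GR\pmod{z^{2N-1}} .$$
So $(c_0,\dots,c_{m-1})$ is an affine function of $\tau$. Its slope is nonzero, because $G\ne0$ and $\deg G<m$. ∎

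## Conclusion

Every nondegenerate Ferapontov bracket with a finite tail has a local Lagrangian representation in $N$ unconstrained fields, given by the single formula (5.2). The change of the independent variable can be omitted exactly when a projection of the associated submanifold along an isotropic subspace is completely ruled. Constant curvature with an isotropic direction, the case of [4], is the first instance of the range $m\le N$.

The results are local, and the Lagrangians are defined on the open sets of jets described above. The negative statements concern representations of a given bracket by substitutions. They do not exclude Lagrangians of the same system that come from its other Hamiltonian structures. We have not treated the higher nonlocal operators of the dispersive Kaup–Boussinesq system, which are not of the form (1.2).
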